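\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[numbers]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\title{A Short Proof of Supremum Norm Contraction and\\ Credible Band Coverage for Tensor-Product B-spline Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For multivariate regression with unknown error variance, Yoo and Ghosal (2016) proved that a Gaussian prior on tensor-product B-spline coefficients gives the optimal $L_\infty$-contraction rate for an anisotropic H\"older function and its mixed partial derivatives, and that inflated credible bands have frequentist coverage. We give a short proof of both theorems. The bias at a point is bounded by comparing the true function with one Taylor polynomial, so no spline approximation theorem is needed. The random terms are handled through the spline coefficients, so no Gaussian process theory is needed. The proof also gives more: a constant inflation factor suffices for all sub-Gaussian errors and every credibility level, and random designs require no extra smoothness.
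\end{abstract}

\section{Introduction}

Suppose that responses $Y_i$ depend on covariates $X_i\in[0,1]^d$ through
\begin{equation}\label{eq:model}
Y_i=f(X_i)+\varepsilon_i,\qquad i=1,\dotsc,n,
\end{equation}
with errors modeled as independent $\mathrm{N}(0,\sigma^2)$ variables. Expand $f$ in tensor-product B-splines, put a conjugate normal prior on the coefficients, and treat $\sigma$ by empirical or hierarchical Bayes. The true function $f_0$ has anisotropic H\"older smoothness, and the true errors need only be sub-Gaussian.

The two main results of Yoo and Ghosal \citep{YG} concern this procedure. Their Theorem 4.4 says that the posterior of $f$, and of its mixed partial derivatives, contracts at the optimal rate in the supremum norm. Their Theorem 5.3 says that an inflated credible band covers the truth and has a radius of the order of that rate times the inflation factor. Our purpose is to prove these theorems more simply.

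Earlier Bayesian $L_\infty$-rates, for white noise and density estimation, are due to Gin\'e and Nickl \citep{GN} and Castillo \citep{Castillo}. Yang et al.\ \citep{YBP} later treated Gaussian process regression. Yoo and van der Vaart \citep{YV} selected the number of basis functions from the data, for one covariate and Gaussian errors, and built bands from the volume-of-tube formula. The results of \citep{YG} were applied to mode estimation in \citep{YG2}.

On the frequentist side, the closest work is on least squares splines: see Zhou et al.\ \citep{ZSW}, Huang \citep{Huang}, Chen and Christensen \citep{CC} and Cattaneo et al.\ \citep{CFF}. Like \citep{YG,YV}, these papers bound the bias by first choosing a spline that approximates $f_0$ everywhere, and then showing that the fit does not amplify the approximation error.

The proofs in \citep{YG} rest on twelve lemmas. They use the tensor-product approximation theorem and an extension of it to derivatives, explicit formulas for differentiating a spline, multivariate integration by parts, chaining, Slepian's lemma and Gaussian concentration. We use none of these tools. Our proof has four short lemmas, and the only substantial fact it quotes is the stability of the B-spline basis, which \citep{YG} also uses. There are three steps.
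\begin{enumerate}
\item To bound the bias at $x$, subtract the Taylor polynomial of $f_0$ at $x$, which is itself a spline. The remainder grows polynomially with the distance from $x$, while a Neumann series shows that its influence decays geometrically. This treats all derivatives at once.
\item A spline and its derivatives are controlled by the largest coefficient. A union bound therefore handles both the sampling error and the posterior spread.
\item The posterior spread contains a component with independent coefficients. Conditionally on the rest, its values at separated points are independent, and this bounds the credible radius from below.
\end{enumerate}

The individual devices are known. Combining polynomial reproduction with Taylor's theorem is the usual bias argument for local polynomials \citep[Section 1.6]{Tsybakov}; for splines with equidistant knots and design, compare the equivalent kernel analysis of \citep{SK}. Decay of the inverse of a banded matrix is classical \citep{DMS}, and the Neumann series proof appears in Bickel and Lindner \citep[Lemma 2.1]{BL}. Maxima of coefficients are standard for wavelet priors \citep{GN}, and splitting off an independent Gaussian vector goes back at least to Anderson \citep{Anderson}. Arguments from local stability and bounded overlap, like those in our Appendix, occur in \citep{Huang,CFF}. Our contribution is to combine these devices so that the approximation theory and the process theory both become unnecessary.

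Sections \ref{sec:prelim} and \ref{sec:prior} set out the assumptions and the posterior. Sections \ref{sec:rates} and \ref{sec:cred} state the results. The main ones are Theorems \ref{th:sup} and \ref{th:band}; the pointwise versions are included because they take only a few more lines. Section \ref{sec:proofs} gives the proofs, and the Appendix proves three lemmas on polynomials and B-splines.

\section{Assumptions and preliminaries}\label{sec:prelim}

We write $a_n\lesssim b_n$ if $a_n\le Cb_n$ for all large $n$, and $a_n\asymp b_n$ if the reverse bound holds too. Constants never depend on $n$, on points of $[0,1]^d$, on basis indices, or on the choice of $f_0$ in the ball specified below. All limits are uniform over that ball. The Euclidean norm is $\|\cdot\|$, the $k$th unit vector of $\mathbb{R}^d$ is $e_k$, and $\Phi$ is the standard normal distribution function. For $r\in\mathbb{N}_0^d$, the symbols $x^r$, $r!$ and $D^r$ have their usual multi-index meanings.

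Fix $\alpha\in\mathbb{N}^d$, and put
\[
\alpha^*=\frac{d}{\sum_k\alpha_k^{-1}},\qquad \langle r\rangle=\sum_{k=1}^d\frac{r_k}{\alpha_k},\qquad \cA=\{r\in\mathbb{N}_0^d:\langle r\rangle<1\}.
\]

\begin{definition}
As in \citep{YG}, the anisotropic H\"older norm of $f:[0,1]^d\to\mathbb{R}$ is
\[
\|f\|_{\alpha,\infty}=\max_{r\in\cA}\Big\{\|D^rf\|_\infty+\sum_{k=1}^d\|D^{(\alpha_k-r_k)e_k}D^rf\|_\infty\Big\}.
\]
\end{definition}

In direction $k$, take the $J_k=N_k+q_k$ B-splines of fixed order $q_k\ge\alpha_k$ with knots $0=t_{k,0}<\dots<t_{k,N_k+1}=1$, the end knots being repeated as usual. The knots are quasi-uniform, that is, every spacing is $\asymp1/J_k$. Knot intervals are closed on the left and open on the right, except that they include a right endpoint equal to $1$. A \emph{cell} is a product of $d$ intervals between consecutive knots.

Let $B_j$, for $j=(j_1,\dotsc,j_d)$ with $1\le j_k\le J_k$, be the $J=\prod_kJ_k$ tensor-product B-splines, and let $b(x)=(B_j(x))_j$. A \emph{spline} is a function $b^T\theta$ with $\theta\in\mathbb{R}^J$; its derivatives are computed cell by cell. Let $S_j$ be the product of the intervals from $t_{k,j_k-q_k}$ to $t_{k,j_k}$. It consists of at most $\prod_kq_k$ cells, and each cell lies in $\prod_kq_k$ of the sets $S_j$. Let $\cP$ be the space of polynomials of degree less than $q_k$ in the $k$th variable, for each $k$. We use three textbook facts.
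\begin{enumerate}
\item[(B1)] $B_j\ge0$, $\sum_jB_j=1$, and $B_j$ vanishes outside $S_j$.
\item[(B2)] Every member of $\cP$ is a spline, and on each cell every spline agrees with a member of $\cP$.
\item[(B3)] $|\theta_j|\le C\sup_{S_j}|b^T\theta|$ for all $\theta$ and $j$, where $C$ depends only on $q_1,\dotsc,q_d$.
\end{enumerate}
For $d=1$, see \citep[Chapters IX and XI]{deBoor}. The general case follows by applying these facts to one variable at a time. Also, for $p\in\cP$ and a rectangle $E$ with side lengths $h_1,\dotsc,h_d$,
\begin{equation}\label{eq:poly}
\sup_E|D^rp|\le C_q\prod_{k=1}^dh_k^{-r_k}\,\sup_E|p|.
\end{equation}
On the unit cube this holds because $\cP$ has finite dimension, and rescaling gives the general case.

Throughout, $m_n$ is either $n$ or $n/\log n$, and
\[
J_k\asymp m_n^{\alpha^*/\{\alpha_k(2\alpha^*+d)\}},\qquad k=1,\dotsc,d.
\]
Set $\delta_n=\sqrt{J/m_n}$ and $\Lambda_r=\prod_kJ_k^{r_k}$. Then
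\begin{equation}\label{eq:balance}
J\asymp m_n^{d/(2\alpha^*+d)},\qquad J_k^{-\alpha_k}\asymp\delta_n,\qquad \Lambda_r\delta_n\asymp m_n^{-\alpha^*(1-\langle r\rangle)/(2\alpha^*+d)}.
\end{equation}
The last power of $m_n$ is denoted by $\epsilon_{n,r}$ when $m_n=n$, and by $\epsilon_{n,r,\infty}$ when $m_n=n/\log n$.

\begin{assumption}\label{as:true}
Under the true law $P_0$, model \eqref{eq:model} holds with $f=f_0$, where $\|f_0\|_{\alpha,\infty}\le R$ for a fixed $R$. The errors are i.i.d., centered and sub-Gaussian, with variance $\sigma_0^2>0$. For some distribution function $G$ with a positive continuous density on $[0,1]^d$, one of the following holds.
\begin{enumerate}
\item[(i)] The design is deterministic, and its empirical distribution function $G_n$ satisfies $\|G_n-G\|_\infty=o(1/J)$.
\item[(ii)] The $X_i$ are i.i.d.\ from $G$ and independent of the errors.
\end{enumerate}
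\end{assumption}

Assumption \ref{as:true} is in force from now on. It is the assumption of \citep{YG}, without the requirement $\alpha^*>d/2$ in case (ii).

\section{Prior and posterior conjugacy}\label{sec:prior}

Call a $J\times J$ matrix \emph{$w$-banded} if its $(j,l)$ entry vanishes whenever $\|j-l\|_\infty>w$. By the triangle inequality, bandwidths add when matrices are multiplied. The prior is $f=b^T\theta$ with $\theta\,|\,\sigma\sim\mathrm{N}_J(\eta,\sigma^2\Omega)$. As in \citep{YG}, we assume that $\|\eta\|_\infty\lesssim1$, that the eigenvalues of $\Omega$ are bounded away from $0$ and $\infty$, and that $\Omega^{-1}$ has a fixed bandwidth.

Let $Y$, $\varepsilon$ and $F_0$ be the vectors with entries $Y_i$, $\varepsilon_i$ and $f_0(X_i)$, and let $B$ be the matrix with rows $b(X_i)^T$. Define
\[
M=B^TB+\Omega^{-1},\qquad \widetilde\theta=M^{-1}(B^TY+\Omega^{-1}\eta),\qquad \widetilde f=b^T\widetilde\theta.
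\]
Given $\sigma$, the joint density of $(Y,\theta)$ is proportional to $\sigma^{-n-J}\exp\{-Q(\theta)/(2\sigma^2)\}$, where
\begin{equation}\label{eq:Q}
Q(\theta)=\|Y-B\theta\|^2+(\theta-\eta)^T\Omega^{-1}(\theta-\eta)
=Q(\widetilde\theta)+(\theta-\widetilde\theta)^TM(\theta-\widetilde\theta).
\end{equation}
Hence $\theta\,|\,(Y,\sigma)\sim\mathrm{N}_J(\widetilde\theta,\sigma^2M^{-1})$, and the marginal likelihood of $\sigma$ is proportional to
\begin{equation}\label{eq:marginal}
\sigma^{-n}\exp\{-n\widehat\sigma_n^2/(2\sigma^2)\},\qquad \widehat\sigma_n^2=Q(\widetilde\theta)/n.
\end{equation}
Empirical Bayes sets $\sigma$ equal to the maximizer $\widehat\sigma_n$. Hierarchical Bayes gives $\sigma$ a prior and draws it from its posterior. We write $\Pi(\cdot\,|\,Y)$ for the resulting law of $(f,\sigma)$ in either case.

Fix $r\in\cA$, where $r=0$ corresponds to $f$ itself, and put
\[
u(x)=D^rb(x),\qquad \bar\theta=M^{-1}(B^TF_0+\Omega^{-1}\eta),\qquad \bar f=b^T\bar\theta,\qquad \xi=M^{-1}B^T\varepsilon.
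\]
Then $\widetilde\theta=\bar\theta+\xi$. A posterior draw is $\theta=\widetilde\theta+\sigma\zeta$, where, given the design, $\zeta\sim\mathrm{N}_J(0,M^{-1})$ is independent of $(Y,\sigma)$. With $Z(x)=u(x)^T\zeta$, we obtain
\begin{equation}\label{eq:decomp}
D^r\widetilde f-D^rf_0=(D^r\bar f-D^rf_0)+u^T\xi,\qquad D^rf-D^r\widetilde f=\sigma Z.
\end{equation}

By (B1), $M$ is $w$-banded for a fixed $w$. Since $n/J\to\infty$, Lemma \ref{lem:gram} in the Appendix gives
\begin{equation}\label{eq:eigen}
\lambda_{\min}(M)\asymp\lambda_{\max}(M)\asymp n/J.
\end{equation}

\section{Posterior contraction rates}\label{sec:rates}

We first dispose of the unknown variance.

\begin{proposition}\label{prop:sigma}
For either choice of $m_n$, the following hold.
\begin{enumerate}
\item[(a)] $\widehat\sigma_n-\sigma_0=O_{P_0}(n^{-1/2}+\delta_n^2)$.
\item[(b)] Suppose that $\sigma$ has a fixed prior with a positive continuous density on $(0,\infty)$. For each $a>0$ there is $c>0$ such that $\Pi(|\sigma-\sigma_0|>a\,|\,Y)\le e^{-cn}$ with $P_0$-probability tending to one.
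\end{enumerate}
\end{proposition}

Part (b) includes the inverse-gamma prior on $\sigma^2$, and it does not require Gaussian errors. The theorems below assume that
\begin{equation}\label{eq:sigma}
\E_0\Pi(\sigma\notin[\sigma_0/2,2\sigma_0]\,|\,Y)\to0.
\end{equation}
For empirical Bayes, this follows from (a). For hierarchical Bayes, it follows from uniform consistency of the posterior of $\sigma$, which is the hypothesis of \citep{YG} and holds for all the priors in (b).

\begin{theorem}[Pointwise and $L_2$-contraction]\label{th:point}
Let $m_n=n$ and $r\in\cA$. For every $x\in[0,1]^d$ and $K_n\to\infty$,
\[
\E_0\Pi(|D^rf(x)-D^rf_0(x)|>K_n\epsilon_{n,r}\,|\,Y)\to0.
\]
The same holds for the distance $\|D^rf-D^rf_0\|_2$.
\end{theorem}

\begin{theorem}[$L_\infty$-contraction]\label{th:sup}
Let $m_n=n/\log n$ and $r\in\cA$. There is a constant $K$ such that
\[
\sup_{\|f_0\|_{\alpha,\infty}\le R}\E_0\Pi(\|D^rf-D^rf_0\|_\infty>K\epsilon_{n,r,\infty}\,|\,Y)\to0.
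\]
\end{theorem}

This implies Theorem 4.4 of \citep{YG}, which has an arbitrary divergent sequence in place of $K$.

\begin{remark}
The smoothness of $f_0$ enters only through Lemma \ref{lem:taylor}. For an isotropic H\"older ball of any real order in $(0,\min_kq_k]$, that lemma is the ordinary Taylor theorem. All our results therefore hold in that case too.
\end{remark}

\section{Credible sets for $f$ and its derivatives}\label{sec:cred}

Let $R_{n,\gamma}(x)$ and $R_{n,\gamma,\infty}$ be the $(1-\gamma)$-quantiles, under $\Pi(\cdot\,|\,Y)$, of $|D^rf(x)-D^r\widetilde f(x)|$ and $\|D^rf-D^r\widetilde f\|_\infty$. These are the radii used in \citep{YG}. For empirical Bayes, they equal $\widehat\sigma_n$ times the quantiles of $|Z(x)|$ and $\|Z\|_\infty$.

\begin{theorem}[Pointwise credible intervals]\label{th:interval}
Let $m_n=n$, $r\in\cA$, $x\in[0,1]^d$ and $\gamma_n\to0$. The interval $D^r\widetilde f(x)\pm R_{n,\gamma_n}(x)$ contains $D^rf_0(x)$ with $P_0$-probability tending to one. Its radius is $O_{P_0}(\epsilon_{n,r}\sqrt{\log(1/\gamma_n)})$, provided that
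\begin{equation}\label{eq:tail}
P_0\{\Pi(\sigma>2\sigma_0\,|\,Y)\le\gamma_n/2\}\to1.
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{eq:tail} always holds for empirical Bayes. It holds for the priors of Proposition \ref{prop:sigma}(b) when $\log(1/\gamma_n)=o(n)$. Theorem 5.1 of \citep{YG} states no such condition, but the hierarchical radius bound needs one. Indeed, under the inverse-gamma prior, $\sigma Z(x)$ has a Student $t$ posterior whose scale is bounded below for each fixed $n$ and design. Its quantile then grows like a power of $1/\gamma$, so the bound fails if $\gamma_n\to0$ fast enough. We do not consider the $L_2$-credible balls mentioned in Remark 5.2 of \citep{YG}.
\end{remark}

No extra condition is needed for bands.

\begin{theorem}[$L_\infty$-credible bands]\label{th:band}
Let $m_n=n/\log n$ and $r\in\cA$. There are positive constants $K_1,K_2,\rho$ such that, for every fixed $\gamma\in(0,1)$ and uniformly over $\|f_0\|_{\alpha,\infty}\le R$,
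\begin{gather*}
P_0(K_1\epsilon_{n,r,\infty}\le R_{n,\gamma,\infty}\le K_2\epsilon_{n,r,\infty})\to1,\\
P_0(\|D^rf_0-D^r\widetilde f\|_\infty\le\rho R_{n,\gamma,\infty})\to1.
\end{gather*}
\end{theorem}

Thus, for any $\rho_n\ge\rho$, the band $D^r\widetilde f\pm\rho_nR_{n,\gamma,\infty}$ has coverage tending to one and radius of order $\rho_n\epsilon_{n,r,\infty}$. This contains Theorem 5.3 of \citep{YG}, which takes $\gamma<1/2$ and requires $\rho_n\to\infty$ unless the errors are Gaussian.

\section{Proofs}\label{sec:proofs}

A random design is handled by conditioning on it and restricting to the event in Lemma \ref{lem:gram}. That event has probability tending to one, and all constants are uniform on it. We therefore treat the design as fixed. Write $\lambda=\lambda_{\max}(M)$.

\begin{lemma}\label{lem:bias}
For $r\in\cA$, we have $\|D^r\bar f-D^rf_0\|_\infty\lesssim\Lambda_r\delta_n$.
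\end{lemma}

\begin{proof}
Fix $x$, and let $p$ be the Taylor polynomial of $f_0$ at $x$ given by Lemma \ref{lem:taylor}. By (B2) and (B3), $p=b^T\theta^p$ with $\|\theta^p\|_\infty\lesssim1$. Since $D^rp(x)=D^rf_0(x)$,
\[
D^r\bar f(x)-D^rf_0(x)=u(x)^T(\bar\theta-\theta^p)=u(x)^TM^{-1}v,
\]
where
\[
v=B^T(F_0-B\theta^p)+\Omega^{-1}(\eta-\theta^p).
\]
By Lemma \ref{lem:u}, it suffices to show that $|(M^{-1}v)_j|\lesssim\delta_n$ whenever $x\in S_j$. Fix such a $j$, and let $\bar\alpha=\max_k\alpha_k$.

If $y\in S_l$, then $|y_k-x_k|\lesssim(1+\|l-j\|_\infty)/J_k$ for each $k$. Lemma \ref{lem:taylor} and \eqref{eq:balance} then give $|f_0(y)-p(y)|\lesssim\delta_n(1+\|l-j\|_\infty)^{\bar\alpha}$. By Lemma \ref{lem:gram}, $S_l$ contains $O(n/J)$ design points. The entries of $\Omega^{-1}(\eta-\theta^p)$ are $O(1)$, because $\Omega^{-1}$ is banded with bounded entries. Since $1\lesssim n\delta_n/J$, we conclude that
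\begin{equation}\label{eq:v}
|v_l|\lesssim(n/J)\,\delta_n(1+\|l-j\|_\infty)^{\bar\alpha}\qquad\text{for all }l.
\end{equation}

Put $H=I_J-M/\lambda$. By \eqref{eq:eigen}, its spectral norm is at most a constant $\kappa<1$, so $M^{-1}=\lambda^{-1}\sum_{s\ge0}H^s$. Let $v^{(s)}$ be obtained from $v$ by setting to zero the entries with $\|l-j\|_\infty>sw$; at most $(2sw+1)^d$ entries remain. As $H^s$ is $sw$-banded, $(H^sv)_j=(H^sv^{(s)})_j$. Therefore, by \eqref{eq:v},
\[
|(M^{-1}v)_j|\le\lambda^{-1}\sum_{s\ge0}\kappa^s\|v^{(s)}\|
\lesssim\delta_n\sum_{s\ge0}\kappa^s(1+s)^{\bar\alpha+d/2}\lesssim\delta_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sigma}]
Let $\Delta=F_0-B\bar\theta$. Lemma \ref{lem:bias} with $r=0$ gives $\|\Delta\|^2\lesssim n\delta_n^2$ and, with (B3), $\|\bar\theta\|_\infty\lesssim1$. Taking $\theta=\bar\theta$ in \eqref{eq:Q},
\[
n\widehat\sigma_n^2=\|\varepsilon\|^2+2\Delta^T\varepsilon+\|\Delta\|^2+O(J)-\xi^TM\xi.
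\]
The first two terms on the right have means $n\sigma_0^2$ and $0$, and variances $O(n)$. The variable $\xi^TM\xi$ is nonnegative, with mean $\sigma_0^2\operatorname{tr}(M^{-1}B^TB)\le\sigma_0^2J$. As $J\le n\delta_n^2$, we get $\E_0|\widehat\sigma_n^2-\sigma_0^2|\lesssim n^{-1/2}+\delta_n^2$, which proves (a).

For (b), let $\pi$ be the prior density. By \eqref{eq:marginal}, the posterior density is proportional to $\pi(\sigma)\exp\{-n\ell(\sigma/\widehat\sigma_n)\}$, where $\ell(t)=\log t+(t^{-2}-1)/2$. This function vanishes at $1$, decreases strictly on $(0,1]$, and increases strictly on $[1,\infty)$. Given $a\in(0,1)$, put $2c=\min\{\ell(1-a),\ell(1+a)\}$, and choose $a'\in(0,a)$ with $\ell\le c$ on $[1-a',1+a']$. Then
\[
\Pi(|\sigma/\widehat\sigma_n-1|>a\,|\,Y)\le e^{-cn}\Big/\int_{|\sigma/\widehat\sigma_n-1|\le a'}\pi(\sigma)\,d\sigma.
\]
The integral is bounded away from zero when $\widehat\sigma_n\in[\sigma_0/2,2\sigma_0]$. Since $a$ is arbitrary, (b) follows from (a).
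\end{proof}

One observation controls both random terms in \eqref{eq:decomp}. For $z\in\mathbb{R}^J$ we have $z^T\xi=(BM^{-1}z)^T\varepsilon$. Since $M-B^TB$ is positive definite, \eqref{eq:eigen} gives
\begin{equation}\label{eq:var}
\|BM^{-1}z\|^2\le z^TM^{-1}z=\operatorname{Var}(z^T\zeta)\asymp(J/n)\|z\|^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:point}]
Take $z=u(x)$ in \eqref{eq:var}. By Lemmas \ref{lem:bias} and \ref{lem:u}, uniformly in $x$,
\begin{equation}\label{eq:mse}
\E_0|D^r\widetilde f(x)-D^rf_0(x)|^2\lesssim\epsilon_{n,r}^2,\qquad \E Z(x)^2\asymp\epsilon_{n,r}^2.
\end{equation}
Now use \eqref{eq:decomp}, Markov's inequality and \eqref{eq:sigma}. For the $L_2$-distance, first integrate \eqref{eq:mse} over $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sup}]
Take unit vectors for $z$ in \eqref{eq:var}. Since the errors are independent and sub-Gaussian, each of $|\xi_j|$ and $|\zeta_j|$ exceeds $t$ with probability at most $2\exp(-c_0nt^2/J)$, for some $c_0>0$. Here $\delta_n^2=J\log n/n$. Hence, for a large constant $A$,
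\[
P_0(\|\xi\|_\infty>A\delta_n)+P(\|\zeta\|_\infty>A\delta_n)\le4Jn^{-c_0A^2}\to0.
\]
By Lemma \ref{lem:u}, $\sup_x|u(x)^Tz|\lesssim\Lambda_r\|z\|_\infty$ for every $z$. Together with Lemma \ref{lem:bias} and \eqref{eq:balance}, this gives a constant $C$ such that
\begin{equation}\label{eq:upper}
P_0(\|D^r\widetilde f-D^rf_0\|_\infty>C\epsilon_{n,r,\infty})\to0,\qquad P(\|Z\|_\infty>C\epsilon_{n,r,\infty})\to0.
\end{equation}
By \eqref{eq:decomp} and \eqref{eq:sigma}, the theorem holds with $K=(1+2\sigma_0)C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:interval}]
Let $s_n^2=\E Z(x)^2$ and $z_\gamma=\Phi^{-1}(1-\gamma)$. With probability tending to one, $\Pi(\sigma\ge\sigma_0/2\,|\,Y)\ge1/2$. On that event,
\[
\Pi(\sigma|Z(x)|>\sigma_0s_nt/2\,|\,Y)\ge1-\Phi(t)\qquad\text{for all }t>0,
\]
so $R_{n,\gamma_n}(x)\ge\sigma_0s_nz_{\gamma_n}/2$. Since $z_{\gamma_n}\to\infty$, coverage follows from \eqref{eq:mse} and Markov's inequality. On the event in \eqref{eq:tail}, a union bound gives $R_{n,\gamma_n}(x)\le2\sigma_0s_nz_{\gamma_n/4}\lesssim\epsilon_{n,r}\sqrt{\log(1/\gamma_n)}$.
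\end{proof}

\begin{proof}[Proof of Theorem \ref{th:band}]
We first show that, for some $c>0$,
\begin{equation}\label{eq:lower}
P(\|Z\|_\infty\le c\epsilon_{n,r,\infty})\to0.
\end{equation}
Choose an integer $\nu\asymp J_1$ such that $1/\nu$ exceeds the first side length of every $S_j$. Let $x^{(i)}=(i/\nu,0,\dotsc,0)$ for $i=1,\dotsc,\nu$. No $S_j$ contains two of these points, so the vectors $u(x^{(i)})$ have disjoint supports.

Since $M^{-1}-\lambda^{-1}I_J$ is nonnegative definite, we can represent $\zeta$ as $\lambda^{-1/2}\omega+\zeta'$, where $\omega\sim\mathrm{N}_J(0,I_J)$ is independent of $\zeta'$. Given $\zeta'$, the variables $Z(x^{(i)})$ are independent and normal. By Lemma \ref{lem:u}, their standard deviations are at least
\[
\tau=\lambda^{-1/2}\min_i\|u(x^{(i)})\|\asymp\Lambda_r\sqrt{J/n}.
\]
Whatever its mean, such a variable lies in $[-t\tau,t\tau]$ with probability at most $\Phi(t)$. Take $t=\sqrt{\log\nu}$, so that $1-\Phi(t)\asymp(\nu\log\nu)^{-1/2}$. Then
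\[
P(\|Z\|_\infty\le t\tau)\le\Phi(t)^\nu\le\exp[-\nu\{1-\Phi(t)\}]\to0.
\]
As $\log\nu\asymp\log n$, we have $t\tau\asymp\epsilon_{n,r,\infty}$, and \eqref{eq:lower} follows.

Put $K_1=c\sigma_0/2$ and $K_2=2C\sigma_0$, with $C$ from \eqref{eq:upper}. By \eqref{eq:sigma}, \eqref{eq:upper} and \eqref{eq:lower},
\[
\E_0\Pi\big(\sigma\|Z\|_\infty\notin[K_1\epsilon_{n,r,\infty},K_2\epsilon_{n,r,\infty}]\,\big|\,Y\big)\to0.
\]
With $P_0$-probability tending to one, this posterior probability is therefore less than $\min(\gamma,1-\gamma)$. The quantile $R_{n,\gamma,\infty}$ then lies in the displayed interval, which is the first assertion. The second follows from the first and \eqref{eq:upper}, with $\rho=C/K_1$.
\end{proof}

\section{Appendix}

The following lemmas use only Section \ref{sec:prelim}.

\begin{lemma}\label{lem:taylor}
For $x\in[0,1]^d$, let $p(y)=\sum_{r\in\cA}D^rf_0(x)(y-x)^r/r!$. Then $p\in\cP$, $\|p\|_\infty\lesssim1$, $D^rp(x)=D^rf_0(x)$ for all $r\in\cA$, and
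\[
|f_0(y)-p(y)|\lesssim\max_k|y_k-x_k|^{\alpha_k},\qquad y\in[0,1]^d.
\]
\end{lemma}

\begin{proof}
Only the last bound needs proof. Denote its right side by $h$, so that $h\le1$. We expand in one coordinate at a time. For $0\le k\le d$, let $y^{(k)}=(x_1,\dotsc,x_k,y_{k+1},\dotsc,y_d)$, let $\cA_k$ consist of the $r\in\cA$ with $r_i=0$ for all $i>k$, and put
\[
U_k=\sum_{r\in\cA_k}D^rf_0(y^{(k)})\frac{(y-x)^r}{r!}.
\]
Since $U_0=f_0(y)$ and $U_d=p(y)$, it suffices to show that $U_{k-1}=U_k+O(h)$.

For $r\in\cA_{k-1}$, let $g(t)=D^rf_0(x_1,\dotsc,x_{k-1},t,y_{k+1},\dotsc,y_d)$. As $r_k=0$, the H\"older norm bounds both $|g|$ and $|g^{(\alpha_k)}|$ by $R$. Hence
\[
g(y_k)=\sum_{l<\alpha_k}g^{(l)}(x_k)\frac{(y_k-x_k)^l}{l!}+O(h).
\]
This Taylor polynomial of $g$ is bounded by $2R$ on $[0,1]$, so each $g^{(l)}(x_k)$ is $O(1)$ by \eqref{eq:poly}. Multiply the display by $(y-x)^r/r!$ and sum over $r\in\cA_{k-1}$. The left side becomes $U_{k-1}$. On the right, the terms with $r+le_k\in\cA$ add up to $U_k$. Every other term is $O(h)$, because $|(y-x)^{r+le_k}|\le h^{\langle r+le_k\rangle}\le h$ when $r+le_k\notin\cA$.
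\end{proof}

\begin{lemma}\label{lem:u}
Let $r\in\cA$ and $u(x)=D^rb(x)$. Then $u_j(x)=0$ unless $x\in S_j$, and $\|u(x)\|\asymp\|u(x)\|_1\asymp\Lambda_r$ uniformly in $x\in[0,1]^d$.
\end{lemma}

\begin{proof}
The first claim follows from (B1). Thus $u(x)$ has a bounded number of nonzero entries, and its two norms are comparable. Applying \eqref{eq:poly} to $B_j$ on the cell containing $x$ gives $|u_j(x)|\lesssim\Lambda_r$.

For the lower bound, use (B2) to write $(y-x)^r=b(y)^T\theta$. If $x\in S_j$, then (B3) gives $|\theta_j|\lesssim\sup_{y\in S_j}|(y-x)^r|\lesssim1/\Lambda_r$. Applying $D^r$ at $y=x$, we get $r!=u(x)^T\theta\lesssim\|u(x)\|_1/\Lambda_r$.
\end{proof}

\begin{lemma}\label{lem:gram}
Each $S_j$ contains $O(n/J)$ design points, and $\sum_{i=1}^n\{b(X_i)^T\theta\}^2\asymp(n/J)\|\theta\|^2$ uniformly in $\theta\in\mathbb{R}^J$. For a random design, this holds on an event of probability tending to one.
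\end{lemma}

\begin{proof}
Fix an integer $L\ge2dC_q$, and cut each cell $E$ into $L^d$ subcells by dividing every side into $L$ equal parts. By \eqref{eq:poly}, a polynomial $p\in\cP$ varies by at most $\frac12\sup_E|p|$ over a subcell. Hence $|p|\ge\frac12\sup_E|p|$ throughout some subcell of $E$.

Every subcell has $G$-probability $\asymp1/J$, and we claim that it contains $\asymp n/J$ design points. For a deterministic design, inclusion--exclusion over the corners shows that its empirical probability differs from its $G$-probability by at most $2^d\|G_n-G\|_\infty=o(1/J)$. For a random design, Chernoff's bound puts a binomial count with mean $\mu$ in $[\mu/2,2\mu]$, except with probability at most $2e^{-\mu/8}$. Here $\mu\asymp n/J$ grows at least like a power of $n$, so a union bound over the $O(J)$ subcells proves the claim. The first assertion of the lemma follows.

Now let $g=b^T\theta$. By (B1) and Jensen's inequality,
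\[
\sum_ig(X_i)^2\le\sum_j\theta_j^2\sum_iB_j(X_i)\lesssim(n/J)\|\theta\|^2.
\]
Conversely, by (B2) and the first paragraph, $S_j$ contains a subcell on which $|g|\ge\frac12\sup_{S_j}|g|$. So, by (B3),
\[
\sum_{i:X_i\in S_j}g(X_i)^2\gtrsim(n/J)\sup_{S_j}g^2\gtrsim(n/J)\theta_j^2.
\]
Summing over $j$ counts each design point $\prod_kq_k$ times, and gives the lower bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson}
Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} \textbf{6} 170--176.

\bibitem{BL}
Bickel, P. and Lindner, M. (2012). Approximating the inverse of banded matrices by banded matrices with applications to probability and statistics. \emph{Theory Probab. Appl.} \textbf{56} 1--20. arXiv:1002.4545.

\bibitem{Castillo}
Castillo, I. (2014). On Bayesian supremum norm contraction rates. \emph{Ann. Statist.} \textbf{42} 2058--2091.

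\bibitem{CFF}
Cattaneo, M. D., Farrell, M. H. and Feng, Y. (2020). Large sample properties of partitioning-based series estimators. \emph{Ann. Statist.} \textbf{48} 1718--1741. arXiv:1804.04916.

\bibitem{CC}
Chen, X. and Christensen, T. M. (2015). Optimal uniform convergence rates and asymptotic normality for series estimators under weak dependence and weak conditions. \emph{J. Econometrics} \textbf{188} 447--465. arXiv:1412.6020.

\bibitem{deBoor}
de Boor, C. (2001). \emph{A Practical Guide to Splines}, revised ed. Springer, New York.

\bibitem{DMS}
Demko, S., Moss, W. F. and Smith, P. W. (1984). Decay rates for inverses of band matrices. \emph{Math. Comp.} \textbf{43} 491--499.

\bibitem{GN}
Gin\'e, E. and Nickl, R. (2011). Rates of contraction for posterior distributions in $L^r$-metrics, $1\le r\le\infty$. \emph{Ann. Statist.} \textbf{39} 2883--2911.

\bibitem{Huang}
Huang, J. Z. (2003). Local asymptotics for polynomial spline regression. \emph{Ann. Statist.} \textbf{31} 1600--1635.

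\bibitem{SK}
Schwarz, K. and Krivobokova, T. (2016). A unified framework for spline estimators. \emph{Biometrika} \textbf{103} 121--131. arXiv:1602.06318.

\bibitem{Tsybakov}
Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer, New York.

\bibitem{YBP}
Yang, Y., Bhattacharya, A. and Pati, D. (2017). Frequentist coverage and sup-norm convergence rate in Gaussian process regression. arXiv:1708.04753.

\bibitem{YG}
Yoo, W. W. and Ghosal, S. (2016). Supremum norm posterior contraction and credible sets for nonparametric multivariate regression. \emph{Ann. Statist.} \textbf{44} 1069--1102. arXiv:1411.6716.

\bibitem{YG2}
Yoo, W. W. and Ghosal, S. (2019). Bayesian mode and maximum estimation and accelerated rates of contraction. \emph{Bernoulli} \textbf{25} 2330--2358. arXiv:1608.03913.

\bibitem{YV}
Yoo, W. W. and van der Vaart, A. W. (2017). The Bayes Lepski's method and credible bands through volume of tubular neighborhoods. arXiv:1711.06926.

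\bibitem{ZSW}
Zhou, S., Shen, X. and Wolfe, D. A. (1998). Local asymptotics for regression splines and confidence regions. \emph{Ann. Statist.} \textbf{26} 1760--1782.

\end{thebibliography}
\end{document}
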